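\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\bng}{B_n\Gamma}
\newcommand{\ucng}{U\mathcal{C}^n\Gamma}
\newcommand{\udng}{U\mathcal{D}^n\Gamma}
\newcommand{\uc}[2]{U\mathcal{C}^{#1} #2}
\newcommand{\ud}[2]{U\mathcal{D}^{#1} #2}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hZ}{\widehat{\mathbb{Z}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

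\begin{document}

\title{Profinite rigidity of graph braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{braid group} $\bng$ of a finite connected graph $\Gamma$ is the
fundamental group of the space of $n$-element subsets of $\Gamma$.

We prove that, among braid groups on at least five strands, the finite
quotients of $\bng$ determine both $n$ and the homeomorphism type of
$\Gamma$, provided that $\Gamma$ has at least two vertices of degree three
or more. If in addition $\Gamma$ has no cut point, then every isomorphism of
profinite completions is induced, up to conjugation, by a homeomorphism of
graphs. In particular, the outer automorphism group of $\widehat{\bng}$ is
then the finite symmetry group of $\Gamma$.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Let $\Gamma$ be a finite connected graph and $n$ a positive integer. The
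$n$-element subsets of $\Gamma$ form the \emph{unlabelled configuration
space} $\ucng$, whose fundamental group $\bng$ is the \emph{braid group} of
$\Gamma$ on $n$ strands. Call a vertex \emph{essential} if its degree is at
least three. If $\Gamma$ has fewer than two essential vertices, then $\bng$
is free. For all other graphs, one would like to know how much of $\Gamma$
the group remembers.

The traditional tool for this question is the cohomology ring. Farley and
Sabalka \cite{FS2} used it to decide which tree braid groups are right-angled
Artin groups, and Farley \cite{Far} found a presentation of the ring for
every tree. Sabalka \cite{Sab} then showed that $B_nT$ determines the tree
$T$ when $n$ is $4$ or $5$. His proof rests on the fact that the mod $2$
cohomology is an exterior face ring in those cases. Gonz\'alez and
Hoekstra-Mendoza \cite{GH} obtained exterior face rings for binary trees and
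all $n$. For general graphs no such description is possible: An \cite{An} has
shown that, for $n\geq 5$, the ring is generated in degree one only if
$\Gamma$ is a tree with loops attached. (He also refers to separate work on
cohomological reconstruction, which we have not seen.)

Here we treat all graphs, and we use only the finite quotients of $\bng$, or
equivalently the profinite completion $\widehat{\bng}$. There are two main
results. In both, $\Gamma$ and $\Gamma'$ are finite connected graphs,
$\Gamma$ has at least two essential vertices, and $n,n'\geq 5$. The first is
Theorem \ref{rigid}:
\begin{quote}
\emph{If $\bng$ and $B_{n'}\Gamma'$ have the same finite quotients, then
$n=n'$ and $\Gamma$ is homeomorphic to $\Gamma'$.}
\end{quote}
The second is Theorem \ref{anab}:
\begin{quote}
\emph{If $\Gamma$ has no cut point, then every isomorphism
$\widehat{\bng}\to\widehat{B_{n'}\Gamma'}$ is induced, up to an inner
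automorphism, by a unique isotopy class of homeomorphisms
$\Gamma\to\Gamma'$.}
\end{quote}
Both statements compare graph braid groups with one another; we make no claim
about other groups having the same finite quotients.

The first result is a counterpart of the theorem of Kropholler and Wilkes
\cite{KW} that finite quotients distinguish right-angled Artin groups. The
second has no counterpart for those groups or for the classical braid groups.
The completion of a non-trivial right-angled Artin group has uncountably many
outer automorphisms, obtained by raising generators to invertible profinite
powers, and the completed classical braid groups carry an action of the
Grothendieck--Teichm\"uller group \cite{Dr}. By contrast, if $\Gamma$ has no
cut point, then $\Out(\widehat{\bng})$ is finite, and the discrete group
$\bng$ can be located inside its completion up to conjugacy.

We outline the proofs. Cut $\Gamma$ into two connected pieces, and put $a$
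particles on one and $n-a$ on the other. This gives a direct product of two
braid groups inside $\bng$; we call the closures of the factors
\emph{halves}. The products obtained in this way turn out to be the maximal
direct products in $\widehat{\bng}$, in a suitable sense. The completion
therefore determines the partially ordered set of halves, and from this set
and a few numerical invariants we rebuild $n$ and $\Gamma$. For the second
result, we associate a profinite tree to each essential vertex. Helly's
theorem, applied to triangles of halves, shows that every isomorphism
respects these trees. The product of the trees contains a canonical graph of
\emph{finite valence}, and the stabilizers of its path components are the
conjugates of the discrete group.

Several ingredients come from elsewhere. Section \ref{cover} combines the
embedding of Crisp and Wiest \cite{CW} with the canonical completion and
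retraction of Haglund and Wise \cite{HW}. Lemmas \ref{support} and
\ref{commute} adapt the study of supports and centralizers in profinite
right-angled Artin groups by Casals-Ruiz, Pintonello and Zalesskii
\cite{CPZ}. Product subgroups of discrete graph braid groups were studied by
Genevois \cite{Gen}, and the pattern of maximal products was used as a
quasi-isometry invariant of two-strand groups by Oh \cite{Oh} and by An and
Oh \cite{AO}.

The last section contains examples, including some that show the need for our
hypotheses. The case of four strands remains open.

\section{Background on Configuration Spaces and Profinite Groups} \label{back}

\subsection{Configuration spaces of graphs}

Let $\Delta$ be a finite connected graph. The \emph{discretized configuration
space} $\ud{k}{\Delta}$ is the cubical complex whose cells are the sets of
$k$ pairwise disjoint closed cells of $\Delta$. We refer to the points of a
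configuration as \emph{particles}. Call $\Delta$ \emph{sufficiently
subdivided} for $k$ if every cycle, and every path between distinct vertices
of degree other than $2$, has at least $k+1$ edges.

\begin{theorem} \cite{Ab} \label{abrams}
If $\Delta$ is sufficiently subdivided for $k$, then the inclusion
$\ud{k}{\Delta}\to\uc{k}{\Delta}$ is a homotopy equivalence of connected
aspherical spaces. \qed
\end{theorem}

If $\Delta$ has an essential vertex, then particles can be exchanged there,
so $B_k\Delta$ permutes the $k$ particles transitively.

\begin{theorem} \label{known}
Let $\Delta$ be a finite connected graph with $\epsilon$ edges, and let
$d(v)$ denote the degree of a vertex $v$.
\begin{enumerate}
\item \cite{Sw} If $\Delta$ has at most one essential vertex, then
$B_k\Delta$ is free.
\item \cite{Gal} $\sum_k \chi(\uc{k}{\Delta})\,t^k
=(1-t)^{-\epsilon}\prod_v\bigl(1-(d(v)-1)t\bigr)$.
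\item \cite{KP} If $\Delta$ is obtained from disjoint graphs $\Delta_1$ and
$\Delta_2$ by identifying a leaf of one with a leaf of the other, then
$b_1(B_k\Delta)=b_1(B_k\Delta_1)+b_1(B_k\Delta_2)$. \qed
\end{enumerate}
\end{theorem}

The coefficient of $t^2$ in (2) gives
\begin{equation} \label{chi2}
\chi(\uc{2}{\Delta})=\tfrac12\chi(\Delta)\bigl(\chi(\Delta)+1\bigr)
-\sum_v\binom{d(v)-1}{2}.
\end{equation}

Suppose that $\Delta$ is a sufficiently subdivided star, with edges
$e_1,\dots,e_d$ at its center. Let $Y_k$ be the graph whose \emph{white}
vertices are the monomials of degree $k$ in $e_1,\dots,e_d$, whose
\emph{black} vertices are those of degree $k-1$, and in which an edge
labelled $e_i$ joins each black vertex $m$ to $e_im$. Then $\ud{k}{\Delta}$
is a graph of contractible spaces over $Y_k$ (compare \cite{Sw}). A monomial
records the number of particles on each arm, and a black vertex indicates
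that the center is occupied.

\subsection{Conventions} \label{conv}

Unless we say otherwise, $n\geq5$, and the set $V$ of essential vertices of
$\Gamma$ has at least two elements. The closure of a component of $\Gamma-V$
is a \emph{link} (joining two distinct essential vertices), a \emph{loop}, or
a \emph{pendant arc}. The links form a connected multigraph $\Lambda$ with
vertex set $V$. We subdivide each link, loop and pendant arc into $10n$
edges, and let $E$ be the resulting set of edges. A subset $T\subseteq E$ is
identified with the subgraph that it spans, and $T^\perp$ is the set of edges
disjoint from $T$. The set of edges at $v\in V$ is denoted $E_v$. We write
$X=\udng$ and $G=\pi_1X=\bng$.

For $S\subseteq V$, let $S^c=V-S$, and let $\partial S$ be the set of links
from $S$ to $S^c$. Let $N(S)$ consist of all links, loops and pendant arcs
that have no end in $S^c$, together with the $2n$ edges nearest to $S$ on
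each link of $\partial S$. We abbreviate $N(\{v\})$ to $N(v)$. Let $r_k(v)$
be the rank of the free group $B_kN(v)$, and put
$\rho_k(v)=r_k(v)-r_{k-1}(v)$.

\begin{lemma} \label{ranks}
Suppose that $v\in V$ has degree $d$ and carries $l$ loops. Then $r_1(v)=l$
and $\rho_2(v)=\binom{d-1}{2}-\binom l2$. If $l=0$, then
$\rho_3(v)=2\binom d3$. If $v$ lies on at least two links, then
$\rho_2(v)<\rho_3(v)<\cdots$.
\end{lemma}

\begin{proof}
Put $\epsilon=d-l$. By Theorem \ref{known},
$\sum_k(1-r_k(v))t^k=(1-(d-1)t)(1-t)^{-\epsilon}$, and this gives the three
formulas. If $v$ lies on two links, then $\epsilon\geq3$, and for $k\geq 2$
$$\rho_k(v)-\rho_{k-1}(v)
=\binom{k+\epsilon-4}{k-1}\Bigl(d-1-\frac{k+\epsilon-3}{k}\Bigr).$$
The fraction is at most $\epsilon-2$, so this difference is positive.
\end{proof}

\subsection{Profinite groups and profinite trees}

Subgroups of profinite groups are understood to be closed, and homomorphisms
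to be continuous. Two finitely generated groups have the same finite
quotients if and only if their completions are isomorphic \cite{DFPR}. The
facts that we need about profinite trees are collected in the next theorem;
see also \cite[Section 2]{CPZ}.

\begin{theorem} \cite{Rib} \label{trees}
\begin{enumerate}
\item Let $H$ be the fundamental group of a finite graph of groups, and
suppose that the completions of the vertex and edge groups inject into
$\widehat H$. Their cosets in $\widehat H$ are the vertices and edges of a
profinite tree, the \emph{standard tree}.
\item In a profinite tree, connected closed subgraphs are subtrees, non-empty
intersections of subtrees are subtrees, and pairwise intersecting subtrees
have a common vertex.
\item A profinite group that acts on a profinite tree without a fixed vertex
has a unique minimal invariant subtree. It lies in every invariant subtree
and contains an edge.
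\item If a profinite group acts freely on a profinite tree, then its pro-$p$
subgroups are free pro-$p$ groups. \qed
\end{enumerate}
\end{theorem}

\begin{theorem} \cite{Lor,MZ} \label{good}
If $H$ is a retract of a finite-index subgroup of a finitely generated
right-angled Artin group, then
$H^\ast(\widehat H;\mathbb{Z}/2\mathbb{Z})\cong
H^\ast(H;\mathbb{Z}/2\mathbb{Z})$. \qed
\end{theorem}

\section{The Profinite Universal Cover of $\udng$} \label{cover}

\subsection{Classes of configurations}

Let $\Omega$ be the inverse limit of the vertex sets of the finite regular
covers of $X$. The group $\hG$ acts freely on $\Omega$ from the left, with
quotient $X^0$, and the vertices of the universal cover $\widetilde X$ have
dense image in $\Omega$. The particles of a point $x\in\Omega$ are those of
its image $\bar x\in X^0$. Since the labelled configuration space is a finite
cover, $\hG$ acts on the particles of $x$ by permutations.

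Let $A$ be the right-angled Artin group generated by $E$, in which disjoint
edges commute. For $T\subseteq E$, let $\hA_T\leq\hA$ be the subgroup
generated by $T$. It is the completion of the right-angled Artin group $A_T$,
and it is the image of the retraction $\pr_T$ that kills $E-T$. We have
$\pr_T\pr_U=\pr_{T\cap U}$, and hence $\hA_T\cap\hA_U=\hA_{T\cap U}$.

Each edge of $X$ is labelled by the edge of $\Gamma$ along which a particle
moves. Let $x$ be a vertex of a cover of $X$. If an edge labelled $e$ is
incident with $x$, let $x\cdot e$ be its other end; otherwise let
$x\cdot e=x$. Disjoint edges give commuting involutions, so this is a right
action of $A$. In the limit we obtain a right action of $\hA$ on $\Omega$
that commutes with $\hG$. The orbit $[x]_T=x\cdot\hA_T$ is the
\emph{$T$-class} of $x$, and $G(x,T)$ denotes its stabilizer in $\hG$.

Orient the edges of $\Gamma$. For vertices $x,y$ of $\widetilde X$, let
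$\delta(x,y)\in A$ be the product of the signed labels along an edge path
from $x$ to $y$. This does not depend on the path, because the boundary of a
square reads a defining commutator. The function $\delta$ is $G$-invariant,
and
\begin{equation} \label{cocycle}
\delta(x,y)\delta(y,z)=\delta(x,z),\qquad x\cdot\delta(x,y)=y.
\end{equation}
The image of $\delta$ in a finite quotient of $A$ is defined on a finite
cover of $X$. So $\delta$ extends to a continuous $\hG$-invariant function
$\Omega\times\Omega\to\hA$ satisfying \eqref{cocycle}. For $a\in\hA_T$ we
have $\delta(x,x\cdot a)\in\hA_T$, by continuity. Therefore
\begin{equation} \label{class}
y\in[x]_T\iff\delta(x,y)\in\hA_T.
\end{equation}
In particular, $[x]_T\cap[x]_U=[x]_{T\cap U}$. The formula
$\delta_x(g)=\delta(x,gx)$ defines a homomorphism $\hG\to\hA$, which is
injective by \eqref{cocycle}, and $G(x,T)=\delta_x^{-1}(\hA_T)$. This group
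depends only on the $(T\cup T^\perp)$-class of $x$. Finally,
$g(x\cdot a)=(x\cdot a)\cdot a^{-1}\delta_x(g)a$, so that
\begin{equation} \label{rect}
\delta_x(K)\leq a\hA_Ta^{-1}\ \Longrightarrow\ K\leq G(x\cdot a,T).
\end{equation}

Let $X_T$ be the subcomplex of $X$ consisting of the vertices and of the
cubes with all labels in $T$.

\begin{lemma} \label{completion}
The group $H=\pi_1(X_T,\bar x)$ is a retract of a finite-index subgroup of
$A_T$. Its completion injects into $\hG$, with image conjugate to $G(x,T)$.
If $U\subseteq T^\perp$, then $G(x,T\cup U)=G(x,T)\times G(x,U)$.
\end{lemma}

\begin{proof}
Let $\tilde x$ lie over $\bar x$ in the universal cover of the component of
$X_T$ containing $\bar x$. The equation $\tilde x\cdot a=r(a)\tilde x$
defines a homomorphism $r$ from the stabilizer of $\bar x$ in $A_T$ to $H$.
It is a left inverse of the labelling map $H\to A_T$. Hence
$\widehat H\to\hA$ is injective, and this map factors through $\hG$. To
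identify the image, we may take $x$ to come from $\widetilde X$. Then $[x]_T$
is the closure of the vertex set of a component of the preimage of $X_T$. It
meets the open and closed set $\hG x$ in $\overline Hx$, so
$G(x,T)=\overline H$. For the last statement, each component of
$X_{T\cup U}$ is the product of a component of $X_T$ and one of $X_U$.
\end{proof}

Note that $G(x,T)$ is trivial if $T$ contains no particle of $x$ or no
essential vertex of $\Gamma$. We refer to the next lemma as \emph{sliding}.

\begin{lemma} \label{slide}
Let $T$ be connected and sufficiently subdivided for $n$, and let
$T'\subseteq E$ be obtained by lengthening pendant paths of $T$. If $x$ has
no particle in $T'-T$, then $G(x,T)=G(x,T')$, and $[x]_T$ consists of the
points of $[x]_{T'}$ that have no particle in $T'-T$.
\end{lemma}

\begin{proof}
The groups agree by Theorem \ref{abrams} and the proof of Lemma
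\ref{completion}. A point of $[x]_{T'}$ with no particle in $T'-T$ has the
same image in $X$ as some point of $[x]_T$. The two points differ by an
element of $G(x,T')=G(x,T)$.
\end{proof}

\begin{lemma} \label{helly}
Finitely many pairwise intersecting classes have a common point.
\end{lemma}

\begin{proof}
A non-empty intersection of classes is a class, so by induction it suffices
to treat three classes $C_1,C_2,C_3$, belonging to sets $T_1,T_2,T_3$. Choose
$x\in C_1\cap C_2$, $y\in C_1\cap C_3$ and $z\in C_2\cap C_3$. Put
$b=\pr_{T_2}\delta(x,y)$. Then $b\in\hA_{T_1\cap T_2}$ and
$b^{-1}\delta(x,z)=\pr_{T_2}\delta(y,z)\in\hA_{T_3}$. So $x\cdot b$ lies in
all three classes.
\end{proof}

\subsection{Supports}

For $e\in E$, the group $A$ is an HNN extension of $A_{E-e}$ over
$A_{e^\perp}$, with stable letter $e$. Let $D_e$ be its standard profinite
tree.

\begin{lemma} \label{support}
For each $K\leq\hG$ there is a smallest set $T=\supp K$ such that
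$K\leq G(x,T)$ for some $x$. Fix such a point $x$.
\begin{enumerate}
\item If $K\leq G(z,T)$, then $z\in[x]_{T\cup T^\perp}$. In particular, the
normalizer of $K$ lies in $G(x,T\cup T^\perp)$.
\item $K\leq G(y,U)$ if and only if $T\subseteq U$ and $[y]_U$ meets
$[x]_{T^\perp}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $K\leq G(x,T)\cap G(y,U)$, where $T$ and $U$ are arbitrary, and
put $a=\delta(y,x)$. Then $\delta_y(K)\leq\hA_U\cap a\hA_Ta^{-1}$. Applying
$\pr_U$ and then \eqref{rect}, we find that $K\leq G(z,T\cap U)$, where
$z=y\cdot\pr_U(a)\in[y]_U$. This shows that $\supp K$ exists. It also shows
that the forward implication in (2) follows from (1); the reverse implication
is clear.

To prove (1), put $a=\delta(x,z)$ and fix $e\in T$. The translates of the
base edge of $D_e$ by $\hA_T$ span a subtree $D$. The group $\delta_x(K)$
preserves both $D$ and $aD$. It fixes no vertex of $D_e$, by \eqref{rect} and
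the minimality of $T$. So $D$ and $aD$ share an edge, which means that
$a\in\hA_T\hA_{e^\perp}\hA_T\subseteq\hA_{T\cup e^\perp}$. Intersecting over
all $e\in T$ gives $a\in\hA_{T\cup T^\perp}$. If $g$ normalizes $K$, we can
take $z=gx$.
\end{proof}

By minimality, every component of $\supp K$ contains an essential vertex and
a particle of $x$.

\begin{lemma} \label{commute}
Let $K$ and $L$ be non-trivial commuting subgroups of $\hG$, and suppose that
$\supp KL$ is connected.
\begin{enumerate}
\item If the prime $p$ divides the orders of both $K$ and $L$, then the Sylow
$p$-subgroups of $KL$ are procyclic.
\item $KL$ does not contain the free profinite group $\widehat F_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=\supp KL$. Suppose that a subgroup with support $T$ normalizes a
non-trivial subgroup of $KL$ with support $U$. Then
$\emptyset\neq U\subseteq T\subseteq U\cup U^\perp$, so $U=T$. Applying this
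remark three times, we see that $T$ is the support of $K$, of each element
$l\neq1$ of $L$, and of each non-trivial element of the centralizer $C$ of
$l$ in $KL$. By \eqref{rect}, $C$ acts freely on $D_e$ for $e\in T$. So the
pro-$p$ subgroups of $C$ are free.

Let $K_p$ and $L_p$ be non-trivial Sylow $p$-subgroups of $K$ and $L$, and
choose $l\neq 1$ in $L_p$. Then $K_p\overline{\langle l\rangle}$ is a free
pro-$p$ group with non-trivial center, so $K_p$ is abelian. Likewise $L_p$ is
abelian. Hence $K_pL_p$ is an abelian pro-$p$ subgroup of $C$, which proves
(1).

Suppose that $\widehat F_2\leq KL$. Then no Sylow subgroup of $KL$ is
abelian, so $K$ and $L$ have coprime orders. Every subgroup of $KL$ is then
the direct product of its intersections with $K$ and $L$. This is impossible
for $\widehat F_2$, which maps onto a simple alternating group whose order
has prime factors in common with both $|K|$ and $|L|$.
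\end{proof}

\section{Direct Products in $\widehat{\bng}$} \label{products}

\subsection{Halves}

\begin{definition}
A set $S\subseteq V$ is a \emph{shore} if $S$ and $S^c$ are non-empty and
span connected subgraphs of $\Lambda$. The \emph{core} of $N(S)$ is the
smallest connected subgraph containing all of its cycles; it is empty if
there are none. A shore $S$ is \emph{tight} if this core contains the end in
$S$ of every link of $\partial S$.

A \emph{type} is a pair $(S,a)$, where $S$ is a shore and $1\leq a\leq n-1$,
such that $S$ is tight if $a=1$ and $S^c$ is tight if $a=n-1$. The number $a$
is its \emph{level}. If $x\in\Omega$ has exactly $a$ particles on $N(S)$,
then $P=G(x,N(S))$ is a \emph{half} of type $(S,a)$, and $x$ \emph{presents}
$P$. The \emph{opposite} of $P$ is $P^\ast=G(x,N(S)^\perp)$.
\end{definition}

The halves of type $(S,a)$ form one conjugacy class, and are isomorphic to
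the completion of $B_aN(S)$. By sliding, $P^\ast$ is a half of type
$(S,a)^\ast=(S^c,n-a)$, and its opposite is $P$.

\begin{lemma} \label{halves}
Let $P$ be a half of type $(S,a)$, and let $T=\supp P$.
\begin{enumerate}
\item $T$ is a connected subgraph of $N(S)$. It contains the core of $N(S)$,
and it contains $S$ if $a\geq2$. We have $P=G(x,T)$ for some $x$ that
presents $P$ and has $a$ particles on $T$.
\item The normalizer of $P$ is $P\times P^\ast$. The subgroup $P$ determines
its type and its opposite, and the points presenting $P$ form a single
$(N(S)\cup N(S)^\perp)$-class.
\item Either $P\cong\hZ$ or $P$ contains $\widehat F_2$. At most one of $P$
and $P^\ast$ is abelian.
\item A half contained in $P\times P^\ast$ is contained in $P$ or in
$P^\ast$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{support}, $T\subseteq N(S)$ and $P=G(x,T)$ for some $x$
presenting $P$. The group $P$ is non-trivial and permutes the $a$ particles
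on $N(S)$ transitively. They therefore lie on one component of $T$, and there
is no other component. If $e$ lies on a cycle of $N(S)$, then rotating
particles around that cycle gives an element of $P$ with non-zero exponent
sum in $e$. So $e\in T$. If $a\geq2$ and $v\in S$, exchange two particles
using three edges $e_1,e_2,e_3$ at $v$, oriented away from $v$. Under
$\pr_{E_v}$ this braid maps to a conjugate of
$e_1^{-1}e_2e_1^{-1}e_3e_2^{-1}e_1e_3^{-1}e_1\neq1$. So $T$ contains an edge
at $v$.

(2) By (1), $T$ contains the end in $S$ of each link of $\partial S$. The
other $n-a$ particles of $x$ thus lie on a component of $T^\perp$ obtained by
lengthening pendant paths of $N(S)^\perp$. By sliding,
$G(x,T^\perp)=P^\ast$, and Lemma \ref{support}(1) identifies the normalizer.
The same lemma shows that $P$ determines $[x]_{T\cup T^\perp}$. This class
determines $a$, $P^\ast$, and the component just mentioned, whose set of
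essential vertices is $S^c$. Finally, any point presenting $P$ can be moved
within its $(N(S)\cup N(S)^\perp)$-class to a point $gx$. Then $g$ normalizes
$P$, so it stabilizes the corresponding class of $x$.

(3) If $a=1$ or $|S|=1$, then $B_aN(S)$ is free and non-trivial; if $S=\{v\}$
and $a\geq3$, then its rank $r_a(v)$ is at least $3$. In the remaining cases,
$N(S)$ contains a tree $H$, shaped like that letter, formed by a link and
four short arms. Here $B_2H$ is free of rank two \cite{FS1}, and we apply
Lemma \ref{completion} to a point with exactly two particles on $H$. Since
$n\geq5$, one of $P$ and $P^\ast$ has level at least three.

(4) The support of such a half $Q$ is connected, so it lies in $N(S)$ or in
$N(S)^\perp$. The retraction onto the other set kills $\delta_x(Q)$.
\end{proof}

\begin{proposition} \label{pairs}
Let $P$ and $Q$ be halves of types $(S,a)$ and $(R,b)$. Then $Q\leq P^\ast$
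if and only if $S\cap R=\emptyset$ and some point of $\Omega$ presents both
$P$ and $Q$.
\end{proposition}

\begin{proof}
The condition is sufficient because $N(R)\subseteq N(S)^\perp$. Conversely,
suppose that $Q\leq P^\ast$. Write $Q=G(x,T)$ as in Lemma \ref{halves}(1),
and let $y$ present $P$. By Lemma \ref{support}(2), $T\subseteq N(S)^\perp$,
and there is a point $z\in[y]_{N(S)^\perp}\cap[x]_{T^\perp}$. It presents
$P$. All particles of $z$ outside $T$ lie on the component of $T^\perp$ whose
set of essential vertices is $R^c$. Some of them lie on the connected graph
$N(S)\subseteq T^\perp$, so $S\subseteq R^c$.

The particles of $z$ in $N(R)-T$ lie on links of $\partial R$. The links are
long enough that we can push these particles off $N(R)$ using only edges of
$T^\perp\cap N(S)^\perp$. The resulting point still presents $P$. By sliding
it lies in $[x]_{N(R)^\perp}$, so it also presents $Q$.
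\end{proof}

The condition in the proposition is symmetric, so $P\leq Q$ if and only if
$Q^\ast\leq P^\ast$. Let $\cH$ be the set of types, ordered by inclusion of
representative halves. For $\xi\leq\eta$ in $\cH$, let $\mu(\xi,\eta)$ be the
number of conjugacy classes of pairs $P\leq Q$ of types $\xi$ and $\eta$.

\begin{corollary} \label{order}
We have $(S,a)\leq(R,b)$ if and only if $S\subseteq R$ and $a\leq b$.
Moreover, $\mu((S,a),(R,a))=1$ and $\mu((S,a),(S,a+1))=|\partial S|$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{pairs} to $P$ and $Q^\ast$. A point presenting both
has $a$ particles on $N(S)$, has $n-b$ on $N(R^c)$, and has the remaining
$b-a$ on $M=N(S)^\perp\cap N(R^c)^\perp$. By Lemma \ref{halves}(2), these
points form one $(N(S)\cup N(R^c)\cup M)$-class. Every component of $M$ has
room for $n$ particles. So the conjugacy classes of pairs correspond to the
distributions of $b-a$ particles among the components of $M$.
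\end{proof}

\subsection{Recognizing the halves}

Call a subgroup of $\hG$ \emph{decomposable} if it is the direct product of
two subgroups of even (supernatural) order.

\begin{lemma} \label{tight}
If $S$ is a shore and $N(S)$ contains a cycle, then there is a tight shore
$S_0\subseteq S$ such that $N(S_0)$ and $N(S)$ have the same core.
\end{lemma}

\begin{proof}
Remove the core from $\Gamma$, and let $S_0^c$ be the set of essential
vertices in the component that contains $S^c$. The other components are trees
attached to the core.
\end{proof}

\begin{proposition} \label{maximal}
The maximal decomposable subgroups of $\hG$ are the groups $P\times P^\ast$,
where $P$ is a half.
\end{proposition}

\begin{proof}
Let $K$ be decomposable, and suppose that $K\leq G(x,T)$, where $T=\supp K$.
By Lemma \ref{commute}(1), $T$ has components $T_1,\dots,T_r$ with $r\geq2$.
Each $G(x,T_i)$ is non-trivial. Extend spanning trees of the $T_i$ to a
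spanning tree of $\Gamma$, and delete from it an edge outside $T$ that
separates $T_1$ from $T_2$. The vertex sets of the two pieces span connected
subgraphs $\Gamma_1$ and $\Gamma_2$ of $\Gamma$. We have
$K\leq G(x,\Gamma_1)\times G(x,\Gamma_2)$, and both factors are non-trivial.

The set $S=V\cap\Gamma_1$ is a shore. There is one edge from $\Gamma_1$ to
$\Gamma_2$ on each link of $\partial S$, and there are no others. Cut
$\Gamma$ at the midpoints of these edges. Our product lies in a conjugate of
the closure of the product of the braid groups of the two sides, on $a$ and
$n-a$ strands, say. An isotopy of $\Gamma$ moves the cuts into the edges
between $N(S)$ and $N(S)^\perp$. So
$K\leq G(y,N(S))\times G(y,N(S)^\perp)$ for some $y$ with $a$ particles on
$N(S)$. If $a=1$, move that particle onto the core, and replace $S$ by the
shore $S_0$ of Lemma \ref{tight}. This preserves the first factor and can
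only enlarge the second. The case $a=n-1$ is symmetric. Thus $K$ lies in some
$P\times P^\ast$.

These groups are decomposable, so it remains to consider an inclusion
$P\times P^\ast\leq Q\times Q^\ast$. By Lemma \ref{halves}(4), we may assume
that $P\leq Q$. Then $Q^\ast\leq P^\ast$, and the same lemma forces
$P^\ast\leq Q^\ast$. Hence $P=Q$.
\end{proof}

Now let $(\Gamma',n')$ be a second pair as in Subsection \ref{conv}. We mark
the associated objects with primes.

\begin{proposition} \label{invariance}
An isomorphism $\phi:\hG\to\hG'$ induces a $\phi$-equivariant bijection
$P\mapsto P^\phi$ between the sets of halves, which preserves opposites and
inclusions. We have $P^\phi\cong P$, and $P^\phi=\phi(P)$ whenever $P^\ast$
is non-abelian.
\end{proposition}

\begin{proof}
By Proposition \ref{maximal}, $\phi(P\times P^\ast)=Q\times Q^\ast$ for some
half $Q$. By Lemmas \ref{commute}(2) and \ref{halves}, a non-abelian half is
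not the product of two non-trivial commuting subgroups. In particular, it has
trivial center.

If $P$ is abelian, then it is the center of $P\times P^\ast$. So $\phi(P)$ is
one of the two factors, say $Q$, and $P^\ast\cong Q^\ast$. Suppose instead
that $P$ and $P^\ast$ are both non-abelian. Then so are $Q$ and $Q^\ast$, and
on each of these factors one of $\phi(P)$ and $\phi(P^\ast)$ projects
trivially. After renaming, $\phi(P)=Q$ and $\phi(P^\ast)=Q^\ast$. In both
cases, we put $P^\phi=Q$ and $(P^\ast)^\phi=Q^\ast$.

Let $P<R$ be a proper inclusion of halves. If $R$ were abelian, then it would
lie in the normalizer $P\times P^\ast$, and hence in $P$. So $R$ is
non-abelian, and likewise $P^\ast$ is. Thus $P^\phi=\phi(P)$ and
$(R^\ast)^\phi=\phi(R^\ast)$. These groups commute and intersect trivially,
so $P^\phi\leq R^\phi$ by Lemma \ref{halves}(2) and (4).
\end{proof}

It follows that $\phi$ induces an isomorphism $\theta:\cH\to\cH'$ of
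partially ordered sets, which preserves $\ast$ and $\mu$. It also preserves
the first Betti number $b_1(S,a)$ and the Euler characteristic $\chi(S,a)$ of
$B_aN(S)$. For the latter we use Lemma \ref{completion} and Theorems
\ref{abrams} and \ref{good}.

\section{Reconstructing the Graph} \label{recon}

\subsection{Recovering the number of strands}

We use only the properties of $\theta$ just listed. The difficulty is to
tell the addition of a particle from the addition of a vertex.

Every shore $S$ contains a one-element shore: join spanning trees of $S$ and
$S^c$ by a link, and take a leaf of the result that lies in $S$. Distinct
one-element shores satisfy $\{u\}\subseteq\{v\}^c$. So any two shores are
related by a sequence of inclusions and complementations.

Call a type \emph{inner} if its level lies between $2$ and $n-2$. Every shore
occurs at every inner level. Hence each covering relation in $\cH$ is either
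\emph{vertical}, of the form $(S,a-1)<(S,a)$, or \emph{horizontal}, of the
form $(S,a)<(R,a)$. If the shore $R$ covers the shore $S$ and
$3\leq a\leq n-2$, then the four types in $\{S,R\}\times\{a-1,a\}$ form a
\emph{square} $\square(S,R,a)$. Its sides are covers in $\cH$.

A type has at most one vertical cover above it and one below it. Also, the
two routes across the image of a square contain equally many vertical covers.
It follows that $\theta$ sends opposite sides of a square to covers of the
same kind, and never sends two adjacent sides to vertical covers.

Say that $\theta$ is \emph{upright} if, for some shore $S$, it sends all of
the covers $(S,a-1)<(S,a)$ with $3\leq a\leq n-2$ to vertical covers. By the
remarks above, this then holds for every $S$, and $\theta$ sends horizontal
covers of inner types to horizontal covers.

\begin{lemma} \label{upright}
Either $\theta$ and $\theta^{-1}$ are both upright, or else $\Lambda$ is a
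path, $n=n'$, and $\Gamma$ is homeomorphic to $\Gamma'$.
\end{lemma}

\begin{proof}
If $|\partial S|\geq2$ for some shore $S$, then $\theta$ is upright by
Corollary \ref{order}. The same corollary gives such a shore in $\Gamma'$, so
$\theta^{-1}$ is upright too. We may therefore assume that $\Lambda$ and
$\Lambda'$ are trees. If one of them has two vertices, then $\cH$ and $\cH'$
are disjoint unions of two chains. In that case both trees have two vertices,
and all covers are vertical.

Assume, then, that both trees have at least three vertices and, by symmetry,
that $\theta$ is not upright. In a tree, the shores between two given shores
form a chain. So the image of a square has exactly one pair of vertical
sides. Call the square \emph{turned} if these are the images of its
horizontal sides. This property passes between squares with a common side,
and is preserved by $\ast$. Hence all squares are turned. Each shore is then
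covered by at most one other, so $\Lambda$ is a path. The image of a square
has a horizontal side at an inner level, which $\theta^{-1}$ sends to a
vertical cover. So $\theta^{-1}$ is not upright either, and the situation is
symmetric.

The image of $\square(S,R,a)$ has the form $\{S',R'\}\times\{j-1,j\}$. Here
$R=S\cup\{v\}$ and $R'=S'\cup\{v'\}$, where $v$ and $v'$ are interior
vertices of the two paths. The number $j$ does not depend on $a$, and it
increases by one when $R$ gains a vertex. Take the alternating sum of $b_1$
over the corners of the square, and over the corners of its opposite. Theorem
\ref{known}(3) gives
$$\rho_a(v)=\rho_j(v'),\qquad \rho_{n+1-a}(v)=\rho_{n'+1-j}(v').$$
By Lemma \ref{ranks}, the numbers $2a-n-1$ and $2j-n'-1$ have the same sign.
Taking $a=3$ and $a=n-2$ shows that $n=5$. Then $2j=n'+1$ for every square,
so $\Lambda$ has only one interior vertex. By symmetry, $n'=5$ and $|V'|=3$.

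We can now number the vertices along the two paths so that $\theta$ turns
$\square(\{v_1\},\{v_1,v_2\},3)$ onto $\square(\{v_1'\},\{v_1',v_2'\},3)$.
The types below $(\{v_1'\},3)$ form a chain, and hence so do those below
$(\{v_1,v_2\},2)$. Therefore $(\{v_1,v_2\},1)$ is not a type, and $v_2$
carries no loop. Neither does $v_2'$. The equation $\rho_3(v_2)=\rho_3(v_2')$
now shows that $v_2$ and $v_2'$ have the same degree. For $i=1,3$ we have
$\theta(\{v_i\},2)=(\{v_i'\},2)$. The only possible smaller type is
$(\{v_i\},1)$, which exists when $v_i$ carries a loop. So $r_1$ and $r_2$
agree at $v_i$ and $v_i'$. By Lemma \ref{ranks}, so do the degree and the
number of loops. Thus $\Gamma$ and $\Gamma'$ are homeomorphic.
\end{proof}

\begin{lemma} \label{levels}
If $\theta$ and $\theta^{-1}$ are upright, then $n=n'$, and
$\theta(S,a)=(\sigma S,a)$ for all inner types. Here $\sigma$ is a bijection
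between the sets of shores that preserves inclusions and complements in both
directions.
\end{lemma}

\begin{proof}
On inner types, $\theta(S,a)=(\sigma S,a+k(S))$ for some functions $\sigma$
and $k$, and there is a similar formula for $\theta^{-1}$. At least one of
$\theta(S,2)$ and $\theta(S,3)$ is inner, so the two formulas are inverse to
each other. Hence $\sigma$ is a bijection with the stated properties, and
$|k(S)|\leq1$. Since $k$ is constant along inclusions, it suffices to show
that it vanishes on each one-element shore $\{v\}$. The equality $n=n'$ then
follows by applying $\ast$.

The one-element shores are the minimal ones, so $\sigma\{v\}=\{v'\}$ for some
$v'$. If $k(\{v\})\neq0$, we may assume by symmetry that $k(\{v\})=1$. Then
$\theta^{-1}$ sends $(\{v'\},2)$ to $(\{v\},1)$, and $(\{v'\},3)$ to
$(\{v\},2)$. The type $(\{v\},1)$ is minimal, so $v'$ carries no loop. Let
$d$ and $d'$ be the degrees of $v$ and $v'$, and let $v$ carry $l$ loops.
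Lemma \ref{ranks} gives
$$l=\binom{d'-1}{2},\qquad
\binom{d-1}{2}-\binom l2=2\binom{d'}{3}=\frac{2d'l}{3}.$$
Since $d\geq2l+1$, the left side of the second equation is at least
$l(3l-1)/2$. Thus $9l-3\leq4d'$, which forces $d'=3$ and $l=1$. But then
$\binom{d-1}{2}=2$, which is absurd.
\end{proof}

\subsection{Recovering the vertices and links}

\begin{theorem} \label{rigid}
Let $\Gamma$ and $\Gamma'$ be finite connected graphs, where $\Gamma$ has at
least two essential vertices, and let $n,n'\geq5$. If $\bng$ and
$B_{n'}\Gamma'$ have the same finite quotients, then $n=n'$ and $\Gamma$ is
homeomorphic to $\Gamma'$.
\end{theorem}

\begin{proof}
The completions are isomorphic. The group $\hG$ contains $\hZ\times\hZ$,
which no free profinite group does, by Theorem \ref{trees}(4). So $\Gamma'$
also has at least two essential vertices. By Lemma \ref{upright}, we may
assume that Lemma \ref{levels} applies.

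By Lemma \ref{tight}, $b_1(N(S))$ is the largest Betti number of a non-inner
type below $(S,2)$, or zero if there is no such type. It is therefore
preserved by $\sigma$. So is $\chi(S,2)$, and hence, by \eqref{chi2}, so is
the \emph{weight}
$$w(S)=\sum_{v\in S}\binom{d(v)-1}{2}.$$
In particular, $w(V)=w(S)+w(S^c)=w(V')$.

A \emph{packing} is a set of pairwise disjoint shores whose union is not $V$.
Since every vertex has positive weight, the last condition says that the
total weight is less than $w(V)$. Thus $\sigma$ induces a bijection of
packings. Say that one packing is below another if each member of the first
lies in a member of the second. For $v\in V$, the vertex sets of the
components of $\Lambda-v$ form a packing $\mathcal P_v$. Every packing that
misses $v$ is below $\mathcal P_v$, so the $\mathcal P_v$ are exactly the
maximal packings. This gives a bijection $V\to V'$. It induces $\sigma$,
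because $v\notin S$ if and only if $\{S\}$ is below $\mathcal P_v$.

Identify $V$ with $V'$ in this way. For $W\subseteq V$, let $c(W)$ and
$c'(W)$ count the links leaving $W$ in the two graphs. These functions agree
on shores, by Corollary \ref{order}. They also agree on single vertices,
since $c(\{v\})$ is the sum of $c$ over $\mathcal P_v$. Suppose that $u$ and
$v$ are joined by $m>0$ links in $\Gamma$ and by $m'$ links in $\Gamma'$. The
vertex sets $S_i$ of the components of $\Lambda-\{u,v\}$ are shores, so
$$c(\{u,v\})=\sum_i c(S_i)=\sum_i c'(S_i)\geq c'(\{u,v\}).$$
Since $c(\{u,v\})=c(\{u\})+c(\{v\})-2m$, we get $m\leq m'$. By symmetry,
$\Lambda$ and $\Lambda'$ have the same number of links between any two
vertices.

The number $b_1(N(S))$ now determines the number of loops based in $S$. This
number and the weight are additive functions of $S$. Subtracting their sums
over $\mathcal P_v$ from their values on $V$, we recover the number of loops
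at $v$ and the degree of $v$. These determine the number of pendant arcs at
$v$.
\end{proof}

Note that, in the upright case, the homeomorphism just constructed induces
the same map on inner types as $\phi$ does.

\section{The Automorphisms of $\widehat{\bng}$} \label{autos}

In this section $\Gamma$ has no cut point. It then has no loops or pendant
arcs, and $\{v\}$ is a shore for every $v\in V$. The isotopy classes of
self-homeomorphisms of $\Gamma$ form the automorphism group $\Aut(\Lambda)$
of the multigraph $\Lambda$.

\subsection{The profinite tree at an essential vertex}

Fix $v\in V$. Write $E_v=\{e_1,\dots,e_d\}$ and $\Delta=N(v)^\perp$. The
complex $X_{E-E_v}$ has two components, according as $v$ is vacant or
occupied. It follows that $X$ is a graph of spaces with these two vertex
spaces, and with one edge space $\ud{n-1}{(e_i^\perp)}$ for each $i$. By
Lemma \ref{completion} and Theorem \ref{trees}(1), we obtain a profinite tree
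$\cT_v$ whose vertices are the $(E-E_v)$-classes. A vertex is \emph{white} if
$v$ is vacant and \emph{black} otherwise. There are $d$ orbits of edges,
labelled $e_1,\dots,e_d$. By sliding, a black vertex has exactly one edge
with each label. We write $\Fix K$ for the set of vertices of $\cT_v$ fixed
by $K$.

Suppose that $x$ has $a$ particles on $N(v)$. The same construction, applied
to $\ud{a}{N(v)}$, gives a profinite tree that covers $Y_a$. Its vertices are
the $(N(v)-E_v)$-classes in $[x]_{N(v)}$. By \eqref{class}, it embeds in
$\cT_v$. The image is a subtree $Y(x)$, whose vertices are the classes that
meet $[x]_{N(v)}$.

For $0\leq a\leq n-2$, let $\cQ_a$ be the conjugacy class of subgroups
$G(x,\Delta)$, where $x$ has $a$ particles on $N(v)$. Let $\cQ$ be the union
of the $\cQ_a$. By sliding, $\cQ_0$ and $\cQ_1$ consist of the stabilizers of
the white and the black vertices, respectively. For $a\geq2$, the members of
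$\cQ_a$ are the opposites of the halves of type $(\{v\},a)$.

\begin{lemma} \label{fix}
Let $Q=G(x,\Delta)\in\cQ_a$.
\begin{enumerate}
\item $\Fix Q$ is the vertex set of $Y(x)$.
\item If $K\leq Q$ contains a member of $\cQ$, then there is $Q'\in\cQ$ such
that $K\leq Q'\leq Q$ and $\Fix K=\Fix Q'$.
\item If $Q$ is properly contained in a member of $\cQ_b$, then $b<a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be as in (2), and put $T=\supp K$ and $N=N(\{v\}^c)$. By sliding,
$T\subseteq N$. Since $K$ contains a half of type $(\{v\}^c,2)$, Lemma
\ref{halves}(1) shows that $T$ contains $\{v\}^c$ and every link that does
not end at $v$. Each component of $T$ contains an essential vertex, so $T$ is
connected. Thus $T^\perp$ is the star $N(v)$ with lengthened arms.

Choose $z\in[x]_\Delta$ such that $K\leq G(z,T)$. Using edges of
$T^\perp\cap\Delta$, we can arrange that $z$ has no particle in $N-T$. Put
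$Q'=G(z,N)$, so that $K\leq Q'\leq Q$. Now push all particles outside $T$
into $N(v)$ using edges of $N^\perp$, and call the result $y$. Then
$K\leq G(y,T)$, and $Q'=G(y,\Delta)$ by sliding. There are at least two
particles on $T$, so $Q'\in\cQ$.

By Lemma \ref{support}(2), a class fixed by $K$ meets $[y]_{T^\perp}$.
Particles on $T^\perp$ can be pushed into $N(v)$ without using $E_v$. So, by
sliding, the class meets $[y]_{N(v)}$. Every class that meets $[y]_{N(v)}$ is
fixed by $Q'$. Hence $\Fix K$ and $\Fix Q'$ both equal the vertex set of
$Y(y)$, which proves (2).

The group $Q$ permutes the $n-a$ particles on $\Delta$ transitively and fixes
the others. If $K=Q$, these $n-a$ particles therefore lie on $T$, and no
pushing is needed. Then $y\in[x]_\Delta$ and $Y(y)=Y(x)$, which proves (1).
In (3), the action on particles shows that $b\leq a$. Equality is impossible,
since a subgroup of a profinite group is never properly contained in a
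conjugate of itself.
\end{proof}

In particular, the stabilizer of a white vertex fixes only that vertex, and
the stabilizer of a black vertex fixes only that vertex and its $d$
neighbors. So $\cT_v$ can be described as the set $\cQ_0\cup\cQ_1$, with an
edge for each proper inclusion.

\subsection{A connectivity lemma}

The graph $\Delta$ has leaves $t_1,\dots,t_d$. Fix $k$ with $3\leq k\leq n$,
and let $Z_i\subseteq\uc{k}{\Delta}$ be the set of configurations containing
$t_i$. A \emph{wall} of \emph{color} $i$ is a path component of the preimage
of $Z_i$ in the universal cover. Two distinct walls are \emph{adjacent} if
they meet, and three distinct walls form a \emph{triangle} if they have a
common point. Each $Z_i\cap Z_j$ is path connected, and this has two
consequences. The stabilizer of a wall in $B_k\Delta$ is transitive on its
neighbors of any one color. Also, two adjacent walls lie in a triangle with
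any prescribed third color.

\begin{lemma} \label{walls}
The adjacency graph of the walls is connected, and their stabilizers generate
$B_k\Delta$.
\end{lemma}

\begin{proof}
Join a new vertex to all of the $t_i$. The resulting graph is homeomorphic to
$\Gamma$, so it is $2$-connected. By \cite{LEC}, its vertices can be
numbered, beginning with the new vertex and ending with $t_1$, so that every
other vertex has both a lower and a higher neighbor. Extend the numbering
linearly to a height function on $\Delta$. From each point of $\Delta$ other
than a leaf there is a strictly descending arc to a leaf, and also a strictly
ascending one.

Let $x$ be a point of the universal cover whose particles do not all have the
same height. Move a lowest particle along a descending arc to a leaf, or
leave it in place if it is already at a leaf. We arrive in a wall, which we
call a \emph{lower wall} of $x$. Define \emph{upper walls} in the same way.
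The two motions have disjoint tracks and can be performed together, so every
lower wall of $x$ meets every upper wall. All of these walls therefore lie in
one component $\kappa(x)$ of the adjacency graph.

Along an edge of $\ud{k}{\Delta}$, at least two particles are stationary, and
they have different heights. At each moment, then, some stationary particle
is strictly lowest or strictly highest. That particle leads to the same wall
at all nearby moments. So $\kappa$ is constant on the preimage of the
$1$-skeleton of $\ud{k}{\Delta}$, which is connected. Any wall contains a
vertex $x$ of this preimage. It meets a lower or an upper wall of $x$,
obtained by moving a particle other than the one at its leaf. This proves
connectivity.

Let $H$ be the subgroup generated by the stabilizers, and fix a color $i$.
Assign to a wall its own $H$-orbit if it has color $i$, and otherwise the
$H$-orbit of its neighbors of color $i$. Using triangles, we see that
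adjacent walls are assigned the same orbit. So $H$ is transitive on the walls
of color $i$. It contains their stabilizers, and hence $H=B_k\Delta$.
\end{proof}

Identify $Q\in\cQ_a$ with the completion of $B_k\Delta$, where $k=n-a\geq3$.
The stabilizer of a wall $p$ consists of braids in which one particle rests
at a leaf. Pushing that particle into $N(v)$, we see that the closure $Q_p$
of this stabilizer belongs to $\cQ_{a+1}$. Suppose that $k\geq4$, and that
the walls $p,q,r$ form a triangle. Holding two of the three particles at
rest, with a common point of the walls as basepoint, we get groups
$Q_{pq},Q_{pr},Q_{qr}\in\cQ_{a+2}$, where $Q_{pq}\leq Q_p\cap Q_q$, and so
on. These six groups are distinct, since they fix different sets of
particles.

\begin{proposition} \label{preserve}
If an automorphism $\phi$ of $\hG$ induces the identity on inner types, then
it permutes each of the sets $\cQ_0$, $\cQ_1$, $\cQ_2$ and $\cQ_3$.
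\end{proposition}

\begin{proof}
For $\cQ_3$ this is part of Proposition \ref{invariance}. If $Q\in\cQ_2$,
then $\phi(Q_p)=Q_p^\phi\leq Q^\phi$ for each wall $p$. By Lemma \ref{walls},
$\phi(Q)\leq Q^\phi$. The same argument applies to $\phi^{-1}$, so
$\phi(Q)=Q^\phi$.

We now treat $a=1$ and then $a=0$. In each case we know that $\phi$ permutes
$\cQ_{a+1}$ and $\cQ_{a+2}$. Let $Q\in\cQ_a$, and write
$F_p=\Fix\phi(Q_p)$ and $F_{pq}=\Fix\phi(Q_{pq})$. Consider a triangle
$p,q,r$. Apply Lemma \ref{fix}(2) to the subgroup of $\phi(Q_p)$ generated by
$\phi(Q_{pq})$ and $\phi(Q_{pr})$. By Lemma \ref{fix}(3), the resulting
member of $\cQ$ is $\phi(Q_p)$ itself. So $F_{pq}\cap F_{pr}=F_p$, and
similarly for $q$ and $r$. The sets $F_{pq}$, $F_{pr}$ and $F_{qr}$ are thus
the vertex sets of pairwise intersecting subtrees. By Theorem \ref{trees}(2),
\begin{equation} \label{triangle}
F_p\cap F_q=F_p\cap F_r=F_q\cap F_r
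=F_{pq}\cap F_{pr}\cap F_{qr}\neq\emptyset .
\end{equation}

If $g$ stabilizes $p$, then $\phi(g)$ fixes $F_p$ pointwise, so
$F_p\cap F_{gq}=F_p\cap F_q$. Together with \eqref{triangle}, this shows that
$F_p\cap F_q$ does not depend on the neighbor $q$ of $p$. By Lemma
\ref{walls}, it is the same set $F$ for all adjacent pairs, and $\phi(Q)$
fixes $F$ pointwise.

The group generated by $\phi(Q_p)$ and $\phi(Q_q)$ lies in a vertex
stabilizer. So Lemma \ref{fix} gives $F=\Fix Q'$ for some $Q'\in\cQ_b$ with
$b\leq a$. In particular, $F$ contains a white vertex $s$.

If $a=1$, we claim that $F$ also contains a black vertex. The tree spanned by
$F_{pq}$ covers $Y_3$; let $s$ lie over the monomial $m$ of degree three. By
Proposition \ref{pairs}, some point presents both $\phi(Q_p)^\ast$ and
$\phi(Q_{pq})$. It has two particles on $N(v)$, has $n-3$ on $N(\{v\}^c)$,
and has one in between, on the link that begins with $e_i$, say. The
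inclusion of the tree spanned by $F_p$ therefore covers the map $Y_2\to Y_3$
given by multiplication by $e_i$. Its edges at $s$ are those whose labels
divide $m/e_i$. In the same way, the edges at $s$ of the tree spanned by
$F_q$ are those whose labels divide some $m/e_j$. The monomials $m/e_i$ and
$m/e_j$ have a common variable, which proves the claim.

In both cases, then, $\phi(Q)$ lies in a member of $\cQ_a$. The same holds
for $\phi^{-1}$, so Lemma \ref{fix}(3) gives $\phi(Q)\in\cQ_a$.
\end{proof}

\subsection{Recovering the discrete group}

\begin{theorem} \label{anab}
Let $\Gamma$ be a finite connected graph with at least two essential vertices
and no cut point. Let $\Gamma'$ be any finite connected graph, and let
$n,n'\geq5$. If $\phi:\widehat{\bng}\to\widehat{B_{n'}\Gamma'}$ is an
isomorphism, then $n=n'$, and $\phi$ agrees up to an inner automorphism with
the isomorphism induced by a homeomorphism $\Gamma\to\Gamma'$. This
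homeomorphism is unique up to isotopy.
\end{theorem}

\begin{proof}
The multigraph $\Lambda$ is not a path. By Lemma \ref{upright}, Theorem
\ref{rigid} and the remark after its proof, we may assume that
$(\Gamma',n')=(\Gamma,n)$ and that $\phi$ induces the identity on inner
types. By Proposition \ref{preserve}, $\phi$ induces a $\phi$-equivariant
automorphism $f_v$ of each tree $\cT_v$, which preserves colors.

Let $E_0$ be the set of edges disjoint from $V$, and call an $E_0$-class a
\emph{state}. The group $\hG$ acts freely on states. Two states lie in the
same orbit if and only if they have the same number of particles at each
essential vertex and in the interior of each link. A state $c$ is contained
in one vertex $c_v$ of each $\cT_v$, and it is the intersection of these
classes. By Lemma \ref{helly}, a tuple $(s_v)_{v\in V}$ of vertices comes
from a state if and only if the classes $s_v$ intersect pairwise.

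Let $u\neq v$. We claim that $s_u$ meets $s_v$ if and only if there are
halves $P$ and $R$, of types $(\{u\},2)$ and $(\{v\},2)$, such that
$$P\leq R^\ast,\qquad P^\ast\text{ fixes }s_u,\qquad
R^\ast\text{ fixes }s_v.$$
Given such halves, choose a point $z$ that presents both. By Lemma
\ref{fix}(1), there are $g\in\hA_{N(u)}$ and $h\in\hA_{N(v)}$ with
$z\cdot g\in s_u$ and $z\cdot h\in s_v$. These elements commute, so
$z\cdot gh\in s_u\cap s_v$. Conversely, let $z\in s_u\cap s_v$. Every
component of $\Gamma-\{u,v\}$ is adjacent to both $u$ and $v$. Without using
$E_u$ or $E_v$, we can therefore arrange that $z$ has exactly two particles
on each of $N(u)$ and $N(v)$. It then presents suitable halves $P$ and $R$.
This proves the claim.

The condition in the claim is invariant under $\phi$, by Propositions
\ref{invariance} and \ref{preserve}. So the maps $f_v$ together define a
$\phi$-equivariant permutation $f$ of the states.

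Each $f_v$ permutes the orbits of edges of $\cT_v$, and thus the labels in
$E_v$. Let $\pi$ be the resulting permutation of $\bigcup_vE_v$. Suppose that
$v$ is occupied in the state $c$ and that $e\in E_v$. Let $c^e$ be the state
obtained by making room on the link and moving the particle at $v$ along $e$.
This replaces $c_v$ by its neighbor across the edge labelled $e$, and leaves
the other coordinates unchanged. Hence
\begin{equation} \label{moves}
f(c^e)=f(c)^{\pi(e)}.
\end{equation}
A state with all coordinates white has the form $c^e$ if and only if the link
containing $e$ carries a particle. In particular, there are exactly two such
edges $e$ if and only if all $n$ particles lie on one link. By \eqref{moves},
$\pi$ takes the two end edges of a link to the two end edges of a link. So
$\pi$ is induced by an automorphism of $\Lambda$ that fixes $V$. After
composing $\phi$ with the inverse of this automorphism, we may assume that
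$\pi$ is the identity.

Let $c_0$ be the state of a vertex of $\widetilde X$ whose particles all lie
in the interior of one link. Then $f(c_0)$ lies in the orbit of $c_0$. After
composing $\phi$ with an inner automorphism, we may assume that
$f(c_0)=c_0$. By \eqref{moves}, if $f$ fixes $c$, then it fixes $c^e$.
Conversely, suppose that $f$ fixes $c^e$. Then $f(c)^e=c^e$, so $f(c)=gc$ for
some $g\in\hG$. This element fixes $c^e$, and hence $g=1$. Now each edge of
$\widetilde X$ either stays within a state or joins some $c$ to some $c^e$.
Since $\widetilde X$ is connected, $f$ fixes $\gamma c_0$ for every
$\gamma\in G$. Thus $\phi(\gamma)c_0=\gamma c_0$, and $\phi(\gamma)=\gamma$.
By continuity, $\phi$ is the identity.

For uniqueness, suppose that $\alpha\in\Aut(\Lambda)$ induces an inner
automorphism of $\hG$. Then some lift of $\alpha$ to $\Omega$ commutes with
$\hG$. This lift preserves each half, so $\alpha$ fixes $V$. It also
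preserves each vertex stabilizer of each $\cT_v$, so it acts trivially on
$\cT_v$. Therefore $\alpha$ fixes each edge in $E_v$, and $\alpha=1$.
\end{proof}

\begin{corollary} \label{out}
For $\Gamma$ and $n$ as in Theorem \ref{anab}, the natural maps
$$\Aut(\Lambda)\longrightarrow\Out(\bng)\longrightarrow
\Out(\widehat{\bng})$$
are isomorphisms. Every automorphism of $\widehat{\bng}$ takes the discrete
group $\bng$ to a conjugate of itself.
\end{corollary}

\begin{proof}
Theorem \ref{anab} gives the last statement and shows that the composite is
bijective. It remains to see that the second map is injective. Virtual
retracts of right-angled Artin groups are conjugacy separable \cite{Min}, so
an automorphism of $G$ that becomes inner in $\hG$ preserves every conjugacy
class of $G$. For a subgroup of a finitely generated right-angled Artin
group, such an automorphism is inner \cite{AMS}.
\end{proof}

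\subsection{A conjecture}

Our proof of Theorem \ref{anab} uses the whole group $\hG$, both in the
definition of types and in the transitivity of wall stabilizers. We expect
that this can be avoided.

\begin{conjecture}
If $\Gamma$ is as in Theorem \ref{anab} and $n$ is sufficiently large, then
every isomorphism between open subgroups of $\widehat{\bng}$ extends to an
automorphism of $\widehat{\bng}$.
\end{conjecture}

This would determine the automorphisms of the completed pure braid groups,
and would be an analogue of the Neukirch--Uchida theorem for number fields.

\section{Examples} \label{examples}

We finish by testing the hypotheses of the two theorems and computing some
outer automorphism groups.

\begin{example}
Theorem \ref{rigid} needs two essential vertices. Let $Y$ be the star with
three arms, and let $L$ be a circle with one pendant arc. By Theorem
\ref{known}, the groups $B_5Y$ and $B_{10}L$ are both free of rank $10$.

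Some lower bound on $n$ is also needed. If $T$ is a tree and $n\leq3$, then
$B_nT$ is free \cite{FS1}, and its rank depends only on $n$ and the degrees
of the essential vertices. \qed
\end{example}

\begin{example}
Let $H$ and $\Theta$ be the graphs shaped like those letters, and let $n=5$.
Each has two essential vertices $u$ and $v$. In both cases $\cH$ consists of
the chains $(\{u\},2)<(\{u\},3)$ and $(\{v\},2)<(\{v\},3)$, and there are two
conjugacy classes of maximal decomposable subgroups, each isomorphic to
$\hZ\times\widehat F_3$. The completions are distinguished by $\mu$, which
takes the value $1$ on the covers for $H$ and the value $3$ on those for
$\Theta$.

Their automorphism groups are very different. By Corollary \ref{out},
$\Out(\widehat{B_5\Theta})\cong S_3\times\mathbb{Z}/2\mathbb{Z}$. On the
other hand, $B_5H$ is a right-angled Artin group \cite{CD}. Raising one
generator to a power in $\hZ^\times$ gives an automorphism of
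$\widehat{B_5H}$, and these automorphisms are distinct on the abelianization.
So Theorem \ref{anab} can fail when there are cut points. \qed
\end{example}

\begin{example}
Let $n\geq5$. For the complete graph $K_m$ with $m\geq4$, Corollary \ref{out}
gives $\Out(\widehat{B_nK_m})\cong S_m$. More generally, every finite group
is the automorphism group of a finite $3$-connected simple graph
\cite{Sabid}. Every finite group is therefore the outer automorphism group
both of some $\bng$ and of its profinite completion. \qed
\end{example}

\end{document}
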